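\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\BR}{{\rm BR}}
\newcommand{\Bm}{{\rm BR}_{\tau\mu}}
\newcommand{\Be}{{\rm BR}_{\tau e}}
\newcommand{\htm}{\ensuremath{h\to\tau^\pm\mu^\mp}}
\newcommand{\hte}{\ensuremath{h\to\tau^\pm e^\mp}}

\begin{document}

\begin{center}
{\Large\bf A sum rule for lepton-flavor violating Higgs decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We present a data-driven method that measures the rates of \htm\ and \hte\ separately, and for each $\tau$ chirality, in events with one electron and one muon. The established electron-muon symmetry method measures only their difference. Using $\tau$ universality and the lepton impact parameters, we construct event weights in closed form whose mean vanishes for all $\tau\tau$, $WW$ and top backgrounds, whatever their spectra. Combined with the electron-muon symmetry, the weights give a strictly better statistical sensitivity than any analysis that relies on that symmetry alone. In the limit of precise tracking the reach improves by a factor of at least $1.31$, and comes within $8\%$ of the reach with an exactly known background. The results are analytic and hold for collinear $\tau$ decays.
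\end{abstract}

\section{Introduction}\label{sec:intro}

Searches by ATLAS~\cite{ATLAS23} and CMS~\cite{CMS21} now probe Lepton-Flavor Violating (LFV) decays of the Higgs boson at the per-mille level. We write $\Bm$ and $\Be$ for the branching ratios of \htm\ and \hte. The strongest limits at 95\% C.L.\ are $\Bm<0.15\%$~\cite{CMS21} and $\Be<0.20\%$~\cite{ATLAS23}. Either decay would establish physics beyond the Standard Model (SM), provided that the background is trusted at this precision.

The decays arise from the off-diagonal entries of
\begin{equation}
-\mathcal L_Y=\frac{c_{ij}}{\sqrt2}\,h\,\bar\ell^i_L\ell^j_R+{\rm h.c.}\,,\qquad i,j=e,\mu,\tau\,.
\end{equation}
Each rate has two parts, $\BR_{\tau\ell}=\BR^L_{\tau\ell}+\BR^R_{\tau\ell}$. They are proportional to $|c_{\tau\ell}|^2$ and $|c_{\ell\tau}|^2$, and produce a left-handed and a right-handed $\tau$ respectively. Barring cancellations, $\mu\to e\gamma$ forbids the two rates from being large together~\cite{Blankenburg,Harnik}. A direct search should be able to test this without assuming it.

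Bressler, Dery and Efrati~\cite{BDE} proposed to take the background from the data, using the symmetry of the SM under the exchange of electrons and muons. They estimated a $3\sigma$ sensitivity of $0.86\%$ for $20~{\rm fb}^{-1}$ at 8~TeV. ATLAS adopted the method~\cite{ATLAS16} and, with neural networks and $138~{\rm fb}^{-1}$, found $\Bm-\Be=(0.25\pm0.10)\%$~\cite{ATLAS23}. Model-agnostic versions were developed in Refs.~\cite{Birman,BSZ}. All of these share two limitations. First, they see only the difference of the rates, so that the simultaneous fit of Ref.~\cite{ATLAS23} had to use simulated templates. Second, the reference sample is no larger than the search sample, which doubles the variance.

In this work we remove the first limitation and reduce the second. We extend the symmetry to the $\tau$, and undo the $\tau$ decay analytically with the help of the impact parameter. The outcome is a sum rule that gives each of the four rates $\BR^{L,R}_{\tau\mu}$ and $\BR^{L,R}_{\tau e}$, with no model for the production of $\tau$ pairs, $W$ pairs or top quarks. We compare it with the \emph{best possible} analysis based on the $e/\mu$ symmetry, including any classifier that uses impact parameters. This is a comparison between methods on the same events. We have not simulated a search, and we claim no new numerical limit.

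Several ingredients have precedents. ATLAS separated prompt leptons from $\tau$ daughters by their momenta and impact parameters in order to test universality in $W$ decays~\cite{Rmu,Re}, with simulated $\tau$ templates. Impact parameters also serve to reject background in Ref.~\cite{ATLAS23}. The embedding technique~\cite{embed} uses universality to obtain $Z\to\tau\tau$ from $Z\to\mu\mu$ data. It is applied in Ref.~\cite{CMS21}, where the top and diboson backgrounds with a prompt lepton are simulated. The use of $\tau$ polarization to separate $c_{\tau\mu}$ from $c_{\mu\tau}$ was studied in Ref.~\cite{Aoki}. To our knowledge, the closed-form inversion, the sum rule and the sensitivity bounds below are new.

We derive the sum rule in section~\ref{sec:method}. Section~\ref{sec:stat} sets up the statistical comparison, section~\ref{sec:results} gives the sensitivity, and section~\ref{sec:summary} concludes.

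\section{The background estimation method}\label{sec:method}

We select events with a muon (index 1) and an electron (index 2) of opposite charge, with transverse momenta $p_1,p_2$ above a threshold $p_0$. Their true transverse impact parameters are $\delta_i$, and the measured ones are $d_i$. Lengths are in units of $c\tau_\tau=87~\mu$m, and $B=0.178$ is the $\tau$ branching ratio to one light flavor~\cite{PDG}. We work at leading order in $m_\tau/p_0$ and $m_{e,\mu}/m_\tau$, without QED radiation.

Let $\xi$ denote everything that a collinear $\tau$ decay leaves unchanged: the lepton directions and charges, the jets and the hadronic recoil. The missing transverse momentum and the collinear mass are functions of $(p_1,p_2,\xi)$. Cuts on $\xi$, such as a $b$-jet veto, are unrestricted. Other kinematic requirements will enter through a smooth function $f$.

The \textbf{parent} of a lepton is of type $0$ if the lepton is prompt. It is of type $L$ or $R$ if it is a $\tau$ of that chirality, so that $L$ means a $\tau^-$ of negative or a $\tau^+$ of positive helicity. Let $N_{ab}(q_1,q_2,\xi)$ be the expected density of parent pairs of types $a,b$ and transverse momenta $q_1,q_2$, before the $\tau$ branching ratios. We rely on three premises:
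\begin{enumerate}
\item The SM background obeys
\begin{equation}\label{eq:univ}
N_{0L}=N_{L0}=N_{00}\,,\qquad N_{0R}=N_{R0}=0\,.
\end{equation}
The function $N_{00}$ is arbitrary, as are the spectrum and spin state of $\tau$ pairs.
\item For $a=L,R$, the signal adds $\BR^a_{\tau\mu}S$ to $N_{0a}$ and $\BR^a_{\tau e}\bar S$ to $N_{a0}$. Here $S$ and $\bar S$ are the densities of the two Higgs decays at unit branching ratio.
\item Above threshold, the momenta are well measured and the efficiency depends only on $\xi$, so that it can be absorbed in the densities. At given $(p_1,p_2,\xi)$, the errors $d_i-\delta_i$ are independent of the parents and their decays, and have uniformly bounded fourth moments.
\end{enumerate}
The second premise shows why there is no blind direction: each LFV coupling violates a different equality in Eq.~(\ref{eq:univ}). We return to the other two at the end of the section. The difficulty is that Eq.~(\ref{eq:univ}) concerns the parents, while only the daughters are seen.

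Consider one leptonic $\tau$ decay. In the $\tau$ rest frame, let the daughter have energy $ym_\tau/2$ and angles $\theta^*,\phi$ about the flight direction, and set $r=\cos^2(\theta^*/2)$. The density on $0<y,r<1$ is~\cite{Tsai}
\begin{equation}\label{eq:michel}
\rho_{L,R}(y,r)=2y^2\left[(3-2y)\pm(2r-1)(2y-1)\right].
\end{equation}
A $\tau$ with boost $\gamma$ travels a distance $\gamma t$, where $t$ has density $e^{-t}$. Its daughter leaves at an angle $\tan(\theta^*/2)/\gamma$. As is well known, the boost cancels in the impact parameter:
\begin{equation}
p=y\,r\,q\,,\qquad \delta=t\,\tan(\theta^*/2)\sin\phi\,.
\end{equation}
We use only functions that are even in each $\delta_i$. Terms in the rate that involve a transverse $\tau$ spin are odd under $\phi\to\phi+\pi$, and so drop out. This includes transverse spin correlations in $\tau$ pairs.

Averaging over $t$ and then over $\phi$, at fixed $r$, gives
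\begin{equation}\label{eq:cf}
\langle\cos\kappa\delta\rangle_r=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac1{1+\kappa^2\frac{1-r}{r}\sin^2\phi}
=\left(1+\kappa^2\,\frac{1-r}{r}\right)^{-1/2}.
\end{equation}
At $\kappa=1$ this is the pure power $r^{1/2}$. Multiplying Eq.~(\ref{eq:cf}) by $\kappa$ and differentiating with respect to $\kappa$ changes its exponent to $-3/2$. Hence the functions
\begin{equation}\label{eq:psi}
\psi_0=1\,,\quad \psi_{1/2}=\cos\delta\,,\quad \psi_{3/2}=\cos\delta-\delta\sin\delta
\qquad\text{satisfy}\qquad \langle\psi_\alpha\rangle_r=r^\alpha .
\end{equation}
This identity allows the decay to be inverted in closed form.

Let $D=p\,\partial/\partial p$. A \textbf{test function} is a smooth function $f(p)$ that vanishes for $p\le p_0$ and has $D^nf$ bounded for every $n\geq0$. For $\lambda>0$ define
\begin{equation}
(J_\lambda f)(q)=\int_0^1dx\,x^{\lambda-1}f(xq)\,.
\end{equation}
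These operators preserve test functions, and commute with each other and with $D$. Since $x^{\lambda-1}[(D+\lambda)f](xq)=\partial_x[x^\lambda f(xq)]$, we have $J_\lambda=(D+\lambda)^{-1}$. The \textbf{response} $(E_av)(q)$ of a weight $v(p,\delta)$ is its mean for a parent of type $a$ and momentum $q$. In particular, $(E_0v)(q)=v(q,0)$.

\emph{For any three test functions $f_0,f_L,f_R$ there is a weight $v$, vanishing below threshold, with $E_av=f_a$ for $a=0,L,R$.} To show this, we take test functions $h_\alpha$ and set
\begin{equation}\label{eq:v}
v=\sum_{\alpha=0,\frac12,\frac32}\psi_\alpha(\delta)\,g_\alpha(p)\,,\qquad g_\alpha=(D+\alpha+1)(D+\alpha+2)\,h_\alpha\,.
\end{equation}
Write $H_0=\sum h_\alpha$, $H_1=\sum\alpha h_\alpha$ and $H_2=\sum\alpha^2h_\alpha$. The density (\ref{eq:michel}) is linear in $r$. By Eq.~(\ref{eq:psi}), the $r$ integration therefore involves only $m_k=\sum_\alpha J_{\alpha+k+1}\,g_\alpha$ with $k=0,1$, that is,
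\begin{equation}
m_0=(D+2)H_0+H_1\,,\qquad m_1=(D+1)H_0+H_1\,.
\end{equation}
The $y$ integration applies $6J_3-4J_4=2(D+6)J_3J_4$ to $m_0$, and $4J_4-2J_3=2(D+2)J_3J_4$ to $2m_1-m_0$. Using $\psi_\alpha(0)=1$ for prompt leptons, we find
\begin{align}
E_{L,R}\,v&=2J_3J_4\left[(D+6)\,m_0\pm(D+2)(2m_1-m_0)\right],\\
E_0\,v&=(D+1)(D+2)H_0+(2D+3)H_1+H_2\,.
\end{align}
The equations $E_av=f_a$ are now solved in sequence:
\begin{equation}\label{eq:inverse}
\begin{aligned}
m_0&=\tfrac14(D+3)(D+4)J_6\,(f_L+f_R)\,,\\
2m_1-m_0&=\tfrac14(D+3)(D+4)J_2\,(f_L-f_R)\,,\\
H_0&=m_0-m_1\,,\qquad H_1=m_1-(D+1)H_0\,,\\
H_2&=f_0-(D+1)(D+2)H_0-(2D+3)H_1\,,\\
h_{1/2}&=3H_1-2H_2\,,\quad h_{3/2}=\tfrac13(2H_2-H_1)\,,\quad h_0=H_0-h_{1/2}-h_{3/2}\,.
\end{aligned}
\end{equation}
Every step preserves test functions, which proves the claim.

We denote by $\Omega_af$ the weight (\ref{eq:v}) that has response $f$ to parents of type $a$ and zero response to the other two types. For example,
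\begin{equation}
\Omega_0=\tfrac43(D+1)(D+2)-2\psi_{1/2}\,(D+\tfrac32)(D+\tfrac52)+\tfrac23\psi_{3/2}\,(D+\tfrac52)(D+\tfrac72)\,.
\end{equation}
The weight $\Omega_0f$ counts prompt leptons, and averages to zero for a $\tau$ of any momentum and polarization. The derivatives act on the chosen function $f$, never on the data.

For two leptons we use test functions $f(p_1,p_2,\xi)$, with bounds uniform in $\xi$, and apply one operator to each momentum. The tracking errors are removed by Fourier deconvolution~\cite{Stefanski}. Let $G(\kappa_1,\kappa_2)$ be the joint characteristic function of the two errors at given $(p_1,p_2,\xi)$. In each weight we replace
\begin{equation}\label{eq:unsmear}
\cos\kappa_1\delta_1\,\cos\kappa_2\delta_2\;\longrightarrow\;\frac12\sum_\pm{\rm Re}\,\frac{e^{i(\kappa_1d_1\pm\kappa_2d_2)}}{G(\kappa_1,\pm\kappa_2)}\,.
\end{equation}
Factors of $\delta_i\sin\kappa_i\delta_i$ follow by applying $-\partial/\partial\kappa_i$ to both sides. By the definition of $G$, the right side averages to the left side, so no response changes. The errors may be non-Gaussian, momentum dependent and correlated through the vertex. We need only that $|G|$ be bounded away from zero at the frequencies used, which for the $\Omega_a$ are $\kappa_i=0,\pm1$. This holds for Gaussian errors of any width. For a width of $14~\mu$m, as measured for muons in Ref.~\cite{Rmu}, $G(1,0)=0.987$. The replacement (\ref{eq:unsmear}) is understood from now on.

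An event weight $w$ with responses $R_{ab}=(E_a\otimes E_b)w$ has the expected sum
\begin{equation}\label{eq:mean}
\Big\langle\sum_{\rm events}w\Big\rangle=\int\Big[N_{00}R_{00}+B\!\sum_{a=L,R}\!(N_{0a}R_{0a}+N_{a0}R_{a0})+B^2\!\!\sum_{a,b=L,R}\!\!N_{ab}R_{ab}\Big].
\end{equation}
By Eq.~(\ref{eq:univ}), this vanishes for every SM background if
\begin{equation}\label{eq:null}
R_{LL}=R_{LR}=R_{RL}=R_{RR}=0\,,\qquad R_{00}+B(R_{0L}+R_{L0})=0\,.
\end{equation}
We then call $w$ a \textbf{null weight}. Two examples are
\begin{equation}\label{eq:w}
w^L=\Omega_0\otimes(\Omega_L-B\,\Omega_0)\,f\,,\qquad w^R=\Omega_0\otimes\Omega_R\,f\,.
\end{equation}
The only non-zero responses of $w^L$ are $R_{0L}=f$ and $R_{00}=-Bf$. The only one of $w^R$ is $R_{0R}=f$. Inserting the signal in Eq.~(\ref{eq:mean}) gives our main result, the \textbf{sum rule}
\begin{equation}\label{eq:sumrule}
\boxed{\;\Big\langle\sum_{\rm events}w^a\Big\rangle=\BR^a_{\tau\mu}\;B\int f\,S\,,\qquad a=L,R\,.\;}
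\end{equation}
It holds for every test function, for every background allowed by the first premise, and for any values of the other three LFV rates. Exchanging the two factors in Eq.~(\ref{eq:w}) gives $\BR^L_{\tau e}$ and $\BR^R_{\tau e}$. On the right side, $f$ is evaluated at the parent momenta. A natural choice is therefore a smooth window around $m_h$ in the mass of the parent pair.

The weights (\ref{eq:w}) are not optimized, but optimized ones can be made null as well. Take any finite sum $w$ of terms $f\cos\kappa_1\delta_1\cos\kappa_2\delta_2$, for instance a fit to a trained classifier. Its responses $R_{ab}$ are test functions, and
\begin{equation}\label{eq:correct}
w'=w-\sum_{a,b=L,R}(\Omega_a\otimes\Omega_b)R_{ab}-(\Omega_0\otimes\Omega_0)\left[R_{00}+B(R_{0L}+R_{L0})\right]
\end{equation}
satisfies Eq.~(\ref{eq:null}). The signal responses of $w'$ equal those of $w$. A poor simulation used to choose $w$ thus costs sensitivity, but causes no bias.

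We now turn to the first premise. In $Z\to\tau\tau$ and $h\to\tau\tau$ both parents are $\tau$ leptons, so Eq.~(\ref{eq:univ}) holds trivially. In $WW$, $t\bar t$, $Wt$ and $h\to WW^*$ events, each parent comes from its own charged current. The amplitude is then independent of the flavor of either lepton, and every $\tau$ is left-handed. This gives Eq.~(\ref{eq:univ}) point by point in phase space, to all orders in QCD. A fractional violation $\eta$ of $N_{0L}=N_{00}$ would shift the measured $\BR^L_{\tau\mu}$ by $\int\eta fN_{00}/\int fS$. ATLAS has tested $\tau/\mu$ and $\tau/e$ universality in $W$ decays with precisions of $1.3\%$ and $2.3\%$~\cite{Rmu,Re}. An experiment would also have to correct for QED radiation and for the lepton masses. The muon mass, for example, lowers $B$ by about $3\%$.

On the experimental side, the sum rule compares electrons with electrons and muons with muons. It does not need the relative efficiency of the two flavors. A known, non-vanishing efficiency that depends on $p_i$ or $d_i$ can be divided out of the weights, but tight cuts on $d_i$ must be avoided. A fractional momentum error whose distribution does not depend on the momentum can be absorbed in $q_i$. The track and vertex errors that determine $G$ can be calibrated on $Z\to\ell\ell$ events.

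Two kinds of background lie outside the first premise. One is fake and heavy-flavor leptons, which the $e/\mu$ method must also estimate separately. The other is events with an additional lost lepton, mainly $WZ$ and $ZZ$. These two processes make up $6\%$ of the diboson sample of Ref.~\cite{BDE} before cuts. The sum rule is linear in the data, so estimates of both kinds can be subtracted. They are not included in what follows. Since $f$ is arbitrary, the cancellation itself can be checked in $b$-tagged events and on the $Z$ peak.

\section{Statistical treatment}\label{sec:stat}

The events form a Poisson process. By Eq.~(\ref{eq:sumrule}), $\sum w^a/(B\int fS)$ is an unbiased estimator of $\BR^a_{\tau\mu}$ at any luminosity. Likewise, $\sum w^2$ is an unbiased estimator of the variance of $\sum w$. This variance is finite, because the weights are bounded by a constant times $(1+|d_1|)(1+|d_2|)$, and an accepted daughter has $\tan^2(\theta^*/2)\le q/p_0$. By the central limit theorem, $\sum w/(\sum w^2)^{1/2}$ is asymptotically a unit Gaussian for any null weight in the absence of signal.

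We compare methods in the setting most favorable to the $e/\mu$ symmetry, a detector that treats the two flavors alike. A bar denotes the exchange of the electron and muon variables. Let $b=\bar b$ be the background density in all observables, including the $d_i$. Let $s$ be the density of \htm\ at unit branching ratio, and assume that $s/b$ is bounded. We take the same chirality mixture in both decays, so that the signal density is
\begin{equation}
n_s=\Bm\,s+\Be\,\bar s=(\Bm-\Be)\,s_-+(\Bm+\Be)\,s_+\,,\qquad s_\pm=\tfrac12(s\pm\bar s)\,.
\end{equation}
We write $\|w\|^2=\int w^2b$.

A data-driven method is defined by the convex set of backgrounds that it allows. Let $\mathcal V$ be the linear space of deformations $\Delta$ such that $b+\epsilon\Delta$ is allowed for all small $|\epsilon|$. We take the luminosity $\mathcal L$ to be large, with branching ratios of order $\mathcal L^{-1/2}$. The best median significance $Z$ of the method is then given by
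\begin{equation}\label{eq:Z}
Z^2=\inf_{\Delta\in\mathcal V}\int\frac{(n_s-\Delta)^2}{b}\,.
\end{equation}
This is the standard efficient-score bound~\cite{Vaart}, and we recall the argument. A valid test must have the stated size for the background $b+\Delta$, with $\Delta$ scaled like the signal. The log-likelihood ratio of $b+n_s$ to $b+\Delta$ is asymptotically Gaussian, with variance $V=\int(n_s-\Delta)^2/b$ and means $\pm V/2$ under the two hypotheses. The Neyman--Pearson lemma then gives $Z^2\le V$. Conversely, let $w$ be the component of $n_s/b$ orthogonal to all $\Delta/b$. Its mean does not change under any deformation in $\mathcal V$, and its significance $\int wn_s/\|w\|=\|w\|$ attains Eq.~(\ref{eq:Z}).

Whenever the $e/\mu$ symmetry is imposed, every $\Delta$ is symmetric. The symmetric and antisymmetric parts of Eq.~(\ref{eq:Z}) then separate:
\begin{gather}
Z^2=(\Bm-\Be)^2\,I_-+(\Bm+\Be)^2\,I_+\,,\label{eq:ellipse}\\
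I_-=\int\frac{s_-^2}{b}\,,\qquad I_+=\inf_{\Delta\in\mathcal V}\int\frac{(s_+-\Delta)^2}{b}\,.\nonumber
\end{gather}
If this symmetry is the only assumption, then $s_+\in\mathcal V$ and $I_+=0$. The first term of Eq.~(\ref{eq:ellipse}) is therefore a ceiling for the method of Ref.~\cite{BDE} and for all its refinements, whatever their binning or classifier.

If Eq.~(\ref{eq:univ}) is imposed as well, every null weight has $\int w\Delta=0$ for $\Delta\in\mathcal V$. The Cauchy--Schwarz inequality, applied to $\int ws_+=\int w(s_+-\Delta)$, gives
\begin{equation}\label{eq:lower}
I_+\ge\frac{\left(\int w\,s_+\right)^2}{\|w\|^2}\,.
\end{equation}
The corresponding significance is reached by a linear combination of the orthogonal weights $s_-/b$ and $w+\bar w$. Both have zero mean for every allowed background.

\section{Results: the expected sensitivity}\label{sec:results}

\emph{At any tracking resolution for which Eq.~(\ref{eq:unsmear}) applies, $I_+>0$.} Indeed, take $w=w^L+w^R$ with $\int fS>0$. The sum rule gives $\int ws=B\int fS$ and $\int w\bar s=0$, so that
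\begin{equation}
I_+\ge\frac{\left(B\int fS\right)^2}{4\,\|w^L+w^R\|^2}>0\,.
\end{equation}
The insensitive region in the $(\Bm,\Be)$ plane, which in Ref.~\cite{BDE} is a band along the diagonal, becomes the interior of an ellipse. Both of its axes shrink as $\mathcal L^{-1/2}$. If only one decay is present, the reach is better than the ceiling of the $e/\mu$ method by the factor $(1+I_+/I_-)^{1/2}>1$.

For precise tracking, the gain has a lower bound that does not depend on the spectra. Let the tracking errors be scaled by a factor $\sigma$, and let $I_0$ be the value of $\int s^2/b$ at $\sigma=0$. A search for one decay, with perfect tracking and an exactly known background, would have $Z^2=\Bm^2I_0$. \emph{For any $\tau\tau$ and two-$W$ backgrounds,}
\begin{equation}\label{eq:limit}
\lim_{\sigma\to0}I_-=\frac{I_0}{2}\,,\qquad \liminf_{\sigma\to0}I_+\ge\frac{I_0}{2(1+2B)}\,.
\end{equation}
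The reason is that the reference sample is now made of prompt pairs, which outnumber the irreducible $W\to\tau\to\ell$ background by at least $1/B$. The proof has three steps.

First, at $\sigma=0$ the events fall into four classes, according to which of the $\delta_i$ vanish. The signal $s$ lies in the class $\delta_1=0\ne\delta_2$, and $\bar s$ lies in its mirror image. Hence $I_-=I_0/2$ at $\sigma=0$. Smearing replaces $s_-/b$ by a conditional average, so $I_-\le I_0/2$ for all $\sigma$. On the signal class, consider finite sums $u=\sum_jf_j\cos\kappa_j\delta_2$ with test functions $f_j$. By Eq.~(\ref{eq:univ}), their norm on this class is
\begin{equation}
\|u\|^2=B\int N_{00}\,E_L(u^2)\,,
\end{equation}
where $E_L$ acts on the electron. These sums are dense among the even square-integrable functions. Indeed, if an even function is orthogonal to all of them, its product with $b$ has zero Fourier transform in $\delta_2$. We can thus choose $u$ near $s/b$, which makes $(\int us)^2/\|u\|^2$ as close to $I_0$ as we wish.

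Second, we turn $u$ into a null weight. Set $g=E_Lu$, $\chi_n=\cos^n\delta$ and
\begin{equation}
w_n=\chi_n(\delta_1)\,\big\{[1-\chi_n(\delta_2)]\,u-B\,\chi_n(\delta_2)\,g\big\}\,.
\end{equation}
This is a finite sum of the kind allowed in Eq.~(\ref{eq:correct}). A prompt lepton has $\chi_n=1$. For a $\tau$ daughter, $\delta$ has a continuous distribution, so $\epsilon_n=\max_{a=L,R}\langle|\chi_n|\rangle_a$ tends to zero. The responses are
\begin{equation}
R_{00}=-Bg\,,\qquad R_{0L}=g+O(\epsilon_n)\,,\qquad R_{La},\,R_{Ra}=O(\epsilon_n)\quad(a=0,L,R)\,.
\end{equation}
The same estimates hold for their $D$ derivatives, which act only on $u$ and $g$. The correction $w_n'-w_n$ of Eq.~(\ref{eq:correct}) is therefore $O(\epsilon_n)(1+|\delta_1|)(1+|\delta_2|)$. At $\sigma=0$, dominated convergence shows that the null weights $w'_n$ converge in norm to a function $w_\infty$. It equals $u$ on the signal class, $-Bg$ on the class $\delta_1=\delta_2=0$, and zero elsewhere.

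Third, we bound the variance. Since $g^2\le E_L(u^2)$, we have $B^2\int N_{00}\,g^2\le B\|u\|^2$. It follows that
\begin{equation}
\|w_\infty+\bar w_\infty\|^2=2\|u\|^2+B^2\!\int\! N_{00}\,(g+\bar g)^2\le(2+4B)\|u\|^2,\qquad
\int(w_\infty+\bar w_\infty)\,s_+=\int us\,.
\end{equation}
At fixed $n$ only finitely many frequencies occur. At these, $G$ tends uniformly to one as $\sigma\to0$, and the derivatives of $G$ that we use tend to zero. The norm of $w'_n+\bar w'_n$ therefore tends to its value at $\sigma=0$, while its signal mean does not depend on $\sigma$. We insert this weight in Eq.~(\ref{eq:lower}) and take $\sigma\to0$, then $n\to\infty$, then $u\to s/b$. This proves the bound on $I_+$. For $I_-$ we use $w=w_n-\bar w_n$ with the $g$ term dropped. The same limits in $I_-\ge(\int ws_-)^2/\|w\|^2$ give $\liminf I_-\ge I_0/2$, which completes the proof.

Table~\ref{tab:reach} shows the resulting reach. For a single decay, the gain over the best $e/\mu$ analysis is at least $[2(1+B)/(1+2B)]^{1/2}=1.318$. Exact knowledge of the background would give $\sqrt2$.

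\begin{table}[t]
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Signal & $e/\mu$ symmetry only & With the sum rule & Known background\\
\hline\hline
One decay only & $1$ & $\le0.76$ & $0.71$\\
$\Bm=\Be$ & no sensitivity & $\le1.17$ & $1$\\
\hline
\end{tabular}
\end{center}
\caption{The smallest $\Bm+\Be$ that gives a median significance of three standard deviations, in units of $3\sqrt{2/I_0}$, in the limit of precise tracking. Each column refers to the optimal analysis under the stated assumption.}
\label{tab:reach}
\end{table}

Present detectors are not in this limit, because many $\tau$ daughters have impact parameters within the resolution. A solvable example shows what the sum rule achieves on its own at finite resolution. Take independent Gaussian errors of width $\sigma=0.16$, or $14~\mu$m, and a left-handed signal. Let all densities be flat in $\ln q_1$ and $\ln q_2$ over a wide search region, disjoint from its mirror image, and neglect the edges. Integrating Eq.~(\ref{eq:cf}) against Eq.~(\ref{eq:michel}) gives $C_a(\kappa)=\langle\cos\kappa\delta\rangle_a$. We have $C_0=1$ and, for $\kappa>1$,
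\begin{equation}
C_{L,R}=M\pm\frac{(\kappa^2+2)M-2}{6(\kappa^2-1)}\,,\qquad
M=\frac1{\kappa^2-1}\left[\frac{\kappa^2\arccos(1/\kappa)}{\sqrt{\kappa^2-1}}-1\right],
\end{equation}
with $C_L(1)=32/45$ and $C_R(1)=28/45$. We take $w=v_1(\delta_1)v_2(\delta_2)$, where
\begin{equation}
v_1=0.609-1.958\cos\delta+2.349\cos4\delta\,,\qquad v_2=2.273-2.451\cos2\delta\,.
\end{equation}
The coefficients solve $E_0v_1=1$, $E_{L,R}v_1=0$, $E_0v_2=-B$ and $E_Lv_2=1$. Thus $w$ is null, and $\sum w$ estimates the number of \htm\ events. After the replacement (\ref{eq:unsmear}), a weight $\sum_\kappa A_\kappa\cos\kappa\delta$ has the second moment
\begin{equation}
\frac12\sum_{\kappa,\kappa'}A_\kappa A_{\kappa'}\left[e^{\kappa\kappa'\sigma^2}C_a(\kappa-\kappa')+e^{-\kappa\kappa'\sigma^2}C_a(\kappa+\kappa')\right].
\end{equation}
For $a=(0,L,R)$ this equals $(1.42,\,3.83,\,4.27)$ for $v_1$ and $(0.063,\,3.61,\,4.45)$ for $v_2$. Let the region contain $n_W$ two-$W$ events, whose types $00,0L,L0,LL$ occur in the ratio $1:B:B:B^2$. Let it also contain $n_Z$ events of $Z\to\tau\tau$, half $LL$ and half $RR$. Then
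\begin{equation}
{\rm Var}\sum w\simeq1.07\,n_W+16.4\,n_Z\,.
\end{equation}
The subtraction of Ref.~\cite{BDE}, which uses no impact parameters, has variance $2(n_W+n_Z)$. Our error on $\Bm$ itself is $0.73$ times its error on $\Bm-\Be$ when $n_Z=0$. The ratio is $1.5$ for a $Z\to\tau\tau$ fraction of $23\%$, the value in the main leptonic signal region of Ref.~\cite{ATLAS23}, and $2.9$ when $n_W=0$. These numbers are an illustration and not an LHC projection. The weights are not optimized, while falling spectra and a narrow signal would make the separation harder.

\section{Summary}\label{sec:summary}

The $e/\mu$ symmetry gives a background estimate that is free of production modeling, but it measures only $\Bm-\Be$. We have shown that the same events determine each rate, for each chirality, once $\tau$ universality is used. The key is the identity $\langle\cos(\delta/c\tau_\tau)\rangle=\cos(\theta^*/2)$, which allows the leptonic $\tau$ decay to be inverted in closed form and leads to the sum rule (\ref{eq:sumrule}).

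Under the stated premises, the blind direction disappears at finite tracking resolution, and the combined method is strictly more sensitive than any analysis based on the $e/\mu$ symmetry alone. For precise tracking the reach improves by a factor of at least $1.31$. The size of the gain with present detectors, and the effects of fake leptons, lost leptons and radiation, remain to be evaluated in a full simulation.

The Higgs boson enters only through the densities $S$ and $\bar S$. The same construction therefore applies to LFV decays of the $Z$ boson and of heavier neutral resonances.

\end{document}
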